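\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Products with a line and regular neighborhoods]
{\bf Products with a line and regular neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification.}
Primary 57Q30, Secondary 57Q40, 53C21.
{\it Keywords:} open manifold, engulfing, regular neighborhood,
nonpositive curvature}

\begin{abstract}
Belegradek proved that if an open manifold $W$ of dimension $m\ge 4$ has
the homotopy type of a finite complex of dimension $k\le m-2$, then
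$\R\times W$ is diffeomorphic to an open regular neighborhood of a
$k$-dimensional finite subcomplex. This is the structure theorem behind
his obstructions to nonpositive curvature. We give a short proof by
engulfing. It uses neither the fundamental group at infinity, nor
Siebenmann's theorems on ends, nor Guilbault's results on products
with $\R$.
\end{abstract}

\maketitle

\section{Introduction}

Our manifolds are smooth and connected. Each is given a smooth
triangulation, to which all piecewise linear (PL) notions refer. An
{\it open\,} manifold is noncompact and has no boundary.

Suppose that $X$ is a Hadamard manifold and $G$ is a discrete
torsion-free group of isometries that fixes a Busemann function. This
function is $C^2$~\cite{HIH}, and its gradient flow shows that $X/G$ is
diffeomorphic to a product $\R\times W$. In~\cite{Bel} Belegradek gave
algebraic conditions on $G$ that force an invariant Busemann function,
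and he determined the topology of the resulting products in codimension
at least three.

\begin{thm}[{\cite[Theorem 1.2]{Bel}}]
\label{thm: main}
Suppose that $n\ge 5$, and that an open $(n-1)$-manifold $W$ has the
homotopy type of a finite complex of dimension $k\le n-3$. Then there is
a $k$-dimensional finite subcomplex of $\R\times W$ with a regular
neighborhood whose interior is diffeomorphic to $\R\times W$.
\end{thm}

The geometric consequence drawn in~\cite{Bel} is as follows.

\begin{cor}
If $G$ fixes a Busemann function, $\dim X=n\ge 5$, and $X/G$ has the
homotopy type of a finite complex of dimension $k\le n-3$, then $X/G$ is
diffeomorphic to an open regular neighborhood of a $k$-dimensional
finite subcomplex.
\end{cor}

The proof of Theorem~\ref{thm: main} in~\cite{Bel} is a study of the end
of $\R\times W$. By results of Guilbault~\cite{Gui}, the end is tame and
its fundamental group is an amalgam of two copies of $\pi_1(W)$. This
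group maps onto $\pi_1(W)$, and the kernel is free by Bass--Serre theory.
The kernel is also perfect, which is seen by multiplying by a circle,
adding a boundary by means of Siebenmann's thesis~\cite{Sie65}, and
applying duality. Thus the kernel is trivial, and the open collar
theorem~\cite{Sie69} applies.

Here we replace all of this with two short geometric arguments. Call a
manifold {\it $q$-thin\,} if each of its compact subsets lies in a regular
neighborhood of a compact subpolyhedron of dimension $\le q$. A
{\it core\,} of an $n$-manifold is a compact subpolyhedron of dimension
$\le n-3$ whose inclusion is a homotopy equivalence.

\begin{thm}
\label{thm: thin}
An open $m$-manifold with $m\ge 4$ that has the homotopy type of a
complex of dimension $\le m-2$ is $(m-2)$-thin.
\end{thm}

\begin{thm}
\label{thm: core}
An $(n-3)$-thin open $n$-manifold with a core $K$ is diffeomorphic to the
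interior of any regular neighborhood of $K$.
\end{thm}

Multiplying by $\R$ preserves $q$-thinness and raises the dimension by
one, so these two statements combine to give Theorem~\ref{thm: main}.
This is the only role of the factor $\R$. Besides textbook PL topology we
need two theorems of Stallings, neither of which involves a hypothesis on
ends. One is the engulfing theorem. The other, also used in~\cite{Bel},
supplies the core.

The closest earlier arguments concern contractible $W$, where
Theorem~\ref{thm: main} is due to Stallings~\cite{Sta62}. The idea of
exhausting a manifold by regular neighborhoods, and gaining codimension
from a Euclidean factor, goes back to McMillan~\cite{McM} and
McMillan--Zeeman~\cite{MZ}. Engulfing a skeleton from infinity and passing
to the dual skeleton is Stallings's device. He applies it to the
$2$-skeleton of the product, and we apply it to the $1$-skeleton of $W$.
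Lemma~\ref{lem: end} adapts the usual proof that $W$ has one end,
cf.~\cite[Proposition 1.2]{Sie69}, and the interlacing of neighborhoods in
Proposition~\ref{prop: exhaust} is modelled on the familiar arguments with
invertible cobordisms, cf.~\cite{Sta65b}.

Theorem~\ref{thm: core} also shortens the proof of the companion result,
which yields aspherical manifolds with no metric of nonpositive curvature
when $G$ is forced to fix a Busemann function.

\begin{thm}[{\cite[Theorems 1.10 and 6.1]{Bel}}]
\label{thm: many}
Suppose that $n\ge 5$, and that $V$ is an open aspherical $n$-manifold
with $\pi_1(V)\neq 1$ that has the homotopy type of a finite complex of
dimension $\le n-3$. Then there are infinitely many pairwise
non-homeomorphic open $n$-manifolds, tangentially homotopy equivalent to
$V$, whose universal covers are diffeomorphic to $\R^n$, and none of which
is homeomorphic to an open regular neighborhood of a finite subcomplex of
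codimension $\ge 3$, or to the product of $\R$ and a manifold.
\end{thm}

Section~\ref{sec: tools} states the results that we quote.
Theorem~\ref{thm: thin} is proved in Section~\ref{sec: thin},
Theorems~\ref{thm: core} and~\ref{thm: main} in Section~\ref{sec: core},
and Theorem~\ref{thm: many} in Section~\ref{sec: many}. Stallings's
construction of a core appeared in unpublished notes, so we reproduce it
in Appendix~\ref{sec: app}.

\section{Engulfing and regular neighborhoods}
\label{sec: tools}

We refer to~\cite{RS} for PL topology and to~\cite{Mun} for smooth
triangulations. In this section $M$ is an $n$-manifold without boundary.

\begin{thm}[{Engulfing, \cite[Theorem 3.1]{Sta62}; see also
\cite[Chapter 4]{Rus}}]
\label{thm: engulf}
Let $U\subset M$ be an open set such that $(M,U)$ is $p$-connected, where
$p\le n-3$. Let $P\subset M$ be a closed subpolyhedron of dimension
$\le p$ with $P\setminus U$ compact. Then $P\subset h(U)$ for some
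compactly supported PL homeomorphism $h$ of $M$.
\end{thm}

\begin{thm}[{\cite{Sta65a}; cf.~\cite{Wal}}]
\label{thm: embed}
If $M$ has the homotopy type of a finite complex of dimension $k\le n-3$,
then $M$ has a core of dimension $\le k$.
\end{thm}

The following facts on regular neighborhoods of a compact subpolyhedron
$P\subset M$ are in~\cite[Chapter 3]{RS}.
\begin{itemize}
\item[(R1)] A compact PL $n$-submanifold that contains $P$ in its interior
is a regular neighborhood of $P$ if and only if it collapses to $P$.
\item[(R2)] If $B\subset\Int N$ are regular neighborhoods of $P$, then
$N\setminus\Int B$ is a collar $\partial B\times[0,1]$. Hence $N$ collapses
to $B$, and for each compact $Z\subset\Int B$ some PL homeomorphism of $M$
fixes $Z$ pointwise and maps $B$ onto $N$.
\item[(R3)] For a full subcomplex $L$ of a triangulation of $M$, let
$f_L\colon M\to[0,1]$ be the simplicial map with $f_L^{-1}(0)=L$. If $L$ is
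finite and $0<s<1$, then $f_L^{-1}[0,s]$ is a regular neighborhood of $L$.
\end{itemize}

\begin{lem}
\label{lem: star}
If $L$ is a full subcomplex of dimension $\le q$, possibly infinite, and
$0<t\le 1$, then the open set $f_L^{-1}[0,t)$ is $q$-thin.
\end{lem}

\begin{proof}
Given a compact subset $C$, pick $s\in(0,t)$ with $f_L\le s$ on $C$. Let
$P$ be the finite full subcomplex spanned by those vertices of $L$ that
belong to simplices meeting $C$. Then $f_P\ge f_L$, with equality on $C$,
so $C\subset f_P^{-1}[0,s]\subset f_L^{-1}[0,t)$.
\end{proof}

\section{Homotopy dimension and thin manifolds}
\label{sec: thin}

In this section $W$ is an open $m$-manifold as in
Theorem~\ref{thm: thin}.

\begin{lem}
\label{lem: end}
Each compact set $C\subset W$ is disjoint from an open set $U$ such that
$W\setminus U$ is compact and $(W,U)$ is $1$-connected.
\end{lem}

\begin{proof}
Enclose $C$ in a compact PL $m$-submanifold $N$. The manifold
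$W\setminus\Int N$ has finitely many components, so one of them, say $E$,
is noncompact. Let $p\colon W'\to W$ be the connected cover that
corresponds to the image of $\pi_1(E)\to\pi_1(W)$. Some component $E'$ of
$p^{-1}(E)$ projects homeomorphically onto $E$. Triangulate $W'$ so that
$E'$ is a subcomplex.

Like $W$, the cover $W'$ has the homotopy type of a complex of dimension
$\le m-2$, so $H_{m-1}(W';\Z/2)=0$. Hence the closed hypersurface
$\partial E'$ bounds a finite mod $2$ chain $c$. The locally finite
mod $2$ cycle $E'+c$ is nonzero because $E'$ is noncompact. As $W'$ is a
connected manifold, this cycle contains every $m$-simplex. Thus
$W'\setminus\Int E'$ is the support of $c$, and so is compact.

A point of $E$ outside the image of this compact set has exactly one
preimage, so $p$ is a homeomorphism. Therefore $\pi_1(E)\to\pi_1(W)$ is
onto and $W\setminus\Int E$ is compact. Take $U=\Int E$.
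\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: thin}]
Let $\Gamma$ be the $1$-skeleton of a triangulation of $W$. In the
barycentric subdivision, let $L$ be the full subcomplex spanned by the
barycenters of simplices of dimension $\ge 2$. Then $\dim L=m-2$ and
$W\setminus\Gamma=f_L^{-1}[0,1)$, so $W\setminus\Gamma$ is $(m-2)$-thin by
Lemma~\ref{lem: star}.

Given a compact $C\subset W$, take $U$ from Lemma~\ref{lem: end}. Since
$1\le m-3$, Theorem~\ref{thm: engulf} gives a PL homeomorphism $h$ of $W$
with $\Gamma\subset h(U)$. Then $h(C)\subset W\setminus\Gamma$, so $h(C)$
lies in a regular neighborhood of a compact subpolyhedron of dimension
$\le m-2$. Hence so does $C$.
\end{proof}

\section{Thin manifolds with a core}
\label{sec: core}

In this section $V$ is an open $n$-manifold. Note that if
$U\subset M\subset V$ are interiors of regular neighborhoods of cores of
$V$, or if $U$ is such an interior and $M=V$, then the inclusion $U\to M$
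is a homotopy equivalence. So Theorem~\ref{thm: engulf} applies to $(M,U)$
and any compact subpolyhedron of $M$ of dimension $\le n-3$. The resulting
homeomorphism extends to $V$ by the identity.

\begin{prop}
\label{prop: exhaust}
If $V$ is $(n-3)$-thin and $K$ is a core of $V$, then each compact set
$C\subset V$ lies in a regular neighborhood of $K$.
\end{prop}

\begin{proof}
We first enclose $C\cup K$ in a regular neighborhood of another core. By
thinness, $C\cup K$ lies in a regular neighborhood $Q$ of a compact
subpolyhedron $P$ of dimension $\le n-3$. Let $R$ be a regular neighborhood
of $K$. Engulfing gives a PL homeomorphism $h$ of $V$ with
$P\subset h(\Int R)$. Then $h(\Int R)$ contains a small regular
neighborhood of $P$, which by (R2) is carried onto $Q$ by a PL
homeomorphism $g$ of $V$. Thus $N=gh(R)$ is a regular neighborhood of the
core $L=gh(K)$, and $C\cup K\subset\Int N$.

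Next we interlace neighborhoods of $K$ and $L$. We are free to move $L$ by
a PL homeomorphism with compact support in $\Int N$, for $N$ remains a
regular neighborhood of the image, and the image is again a core.

Fix a regular neighborhood $A\subset\Int N$ of $K$. Engulfing in $\Int N$
gives $\varphi$ with $L\subset\varphi(\Int A)$. Replace $L$ by
$\varphi^{-1}(L)$, and choose a regular neighborhood $B\subset\Int A$ of
$L$. Engulfing in $\Int A$ gives $\psi$ with $K\subset\psi(\Int B)$.
Replace $L$ and $B$ by $\psi(L)$ and $\psi(B)$. We now have
\[
K\subset\Int B,\qquad B\subset\Int A,\qquad A\subset\Int N,
\]
where both $B$ and $N$ are regular neighborhoods of $L$.

By (R2) some PL homeomorphism of $V$ fixes $K$ and maps $B$ onto $N$. It
maps $A$ to a regular neighborhood of $K$ that contains $N$, and hence $C$.
\end{proof}

It remains to get a diffeomorphism. The argument is standard, and rests on
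the fact that a collapse can be imitated by a flow.

\begin{lem}
\label{lem: push}
If a compact subpolyhedron $X\subset V$ collapses to $Y$, and $O$ is an
open set containing $Y$, then some diffeomorphism of $V$ fixes $Y$
pointwise and maps $X$ into $O$.
\end{lem}

\begin{proof}
Subdivide so that the collapse is simplicial. By induction it suffices to
treat $X=Y\cup\sigma$, where the simplex $\sigma$ is the join of a vertex
$v$ and a free face $\tau$. For $x\in\sigma$ let $\mu(x)$ be the least of
its barycentric coordinates at the vertices of $\tau$, so that
$Y\cap\sigma=\{\mu=0\}$.

As $\sigma$ is smoothly embedded, the constant vector field on $\sigma$
directed from the barycenter of $\tau$ to $v$ extends to a smooth field
$\xi$ on $V$. Let $\rho\ge 0$ be a compactly supported smooth function that
vanishes on $Y$ and is positive on $\sigma\setminus Y$. The flow of
$\rho\xi$ fixes $Y$. In positive time it maps $\sigma$ into itself and
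decreases $\mu$ at a rate proportional to $\rho$. On each set
$\{\mu\ge\varepsilon\}$ with $\varepsilon>0$ the function $\rho$ has a
positive lower bound, so the flow eventually carries $\sigma$ into $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: core}]
Let $U$ be the interior of a regular neighborhood of $K$. Given compact
sets $Z\subset U$ and $C\subset V$, choose a regular neighborhood $B$ of
$K$ with $Z\subset B\subset U$. By Proposition~\ref{prop: exhaust} there is
a regular neighborhood $N$ of $K$ with $B\cup C\subset\Int N$. Since $N$
collapses to $B$, Lemma~\ref{lem: push} gives a diffeomorphism of $V$ that
fixes $Z$ and maps $C$ into $U$.

Let $\emptyset=C_0\subset C_1\subset\cdots$ be compact sets that exhaust
$V$. Start with $f_0=\mathrm{id}$ and $Z_0=\emptyset$. Given a
diffeomorphism $f_i$ of $V$ and a compact $Z_i\subset U$, pick a
diffeomorphism $\psi_i$ that fixes $Z_i$ and maps $f_i^{-1}(C_{i+1})$ into
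$U$, and set $f_{i+1}=f_i\psi_i^{-1}$. Choose a compact $Z_{i+1}\subset U$
whose interior contains $Z_i$, the set $f_{i+1}^{-1}(C_{i+1})$, and the
$i$th term of a fixed compact exhaustion of $U$. Then $f_{i+1}=f_i$ on
$Z_i$ and $f_i(Z_i)\supset C_i$. So the maps $f_i|_{Z_i}$ fit together to
give a diffeomorphism $U\to V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Theorem~\ref{thm: thin} the manifold $W$ is $(n-3)$-thin. If $Q$ is a
regular neighborhood of $P$ in $W$, then by (R1) the product
$[-t,t]\times Q$ is a regular neighborhood of $\{0\}\times P$. Hence
$\R\times W$ is $(n-3)$-thin. By Theorem~\ref{thm: embed} it has a core $K$
of dimension $\le k$. If $\dim K<k$, add to $K$ a small $k$-simplex that
meets it in a single vertex. Now apply Theorem~\ref{thm: core}.
\end{proof}

\begin{rmk}
\label{rmk: smooth}
The regular neighborhood can be taken to have smooth boundary. Indeed,
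by~\cite{Hir} some compact smooth submanifold is a regular neighborhood of
$K$ for a suitable smooth triangulation in which $K$ is a subcomplex.
Theorem~\ref{thm: core} applies to that triangulation, because all smooth
triangulations are PL homeomorphic and thinness is a PL invariant.
\end{rmk}

\section{Manifolds that do not split off a line}
\label{sec: many}

The examples in this section, and the way of telling them apart, are those
of~\cite[Theorem 6.1]{Bel}. We recognize their universal covers by
Theorem~\ref{thm: core}, in place of the hyperplane linearization theorem
used there.

Fix a compact contractible $(n-1)$-manifold $C$ such that
$H=\pi_1(\partial C)$ is nontrivial and $C\times[0,1]$ is a ball. For $n=5$
this is Mazur's manifold~\cite{Maz}. For $n\ge 6$ take Newman's
example~\cite{New}; then $C\times[0,1]$ is contractible with
simply-connected boundary, so it is a ball by the $h$-cobordism theorem.
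Let $C_i$ be the boundary connected sum of $i$ copies of $C$. The product
$C_i\times[0,1]$ is again a ball.

\begin{proof}[Proof of Theorem~\ref{thm: many}]
Let $R$ be a smooth regular neighborhood of a core $K$ of $V$. By general
position $\pi_1(\partial R)\cong\pi_1(R)\cong G$, where $G=\pi_1(V)$. This
group is torsion-free, so the square of a nontrivial element is represented
by an embedded circle in $\partial R$ that has infinite order and trivial
normal bundle. Take a disk $\Delta\subset\partial C_i$, and glue
$C_i\times S^1$ to $R$ by identifying $\Delta\times S^1$ with a tubular
neighborhood of that circle. Call the result $N_i$. The inclusions of
$\Int R$ into $V$ and into $V_i=\Int N_i$ are tangential homotopy
equivalences.

By van Kampen's theorem
$\pi_1(\partial N_i)\cong G*_{\Z}(H^{*i}\times\Z)$, where $H^{*i}$ is the
free product of $i$ copies of $H$. This group maps onto $H^{*i}$, so by
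Grushko's theorem its rank is at least $i$. The fundamental group of the
boundary of a compact manifold is a topological invariant of the interior.
After passing to a subsequence the ranks are distinct and exceed the rank
of $G$. Then the $V_i$ are pairwise non-homeomorphic, and none is
homeomorphic to an open regular neighborhood of a finite subcomplex of
codimension $\ge 3$. If $V_i$ were homeomorphic to $\R\times W$, then $W$
would be open as $H_{n-1}(V_i;\Z/2)=0$, and Theorem~\ref{thm: main} would
give a contradiction.

The universal cover $\widetilde N_i$ is obtained from $\widetilde R$ by
attaching copies of $C_i\times\R$ along $\Delta\times\R$. A compact subset
of $\widetilde V_i$ lies in the interior of the union of $\widetilde R$ and
finitely many balls $C_i\times[-t,t]$. Each ball is attached along the face
$\Delta\times[-t,t]$, so this union is PL homeomorphic to $\widetilde R$.
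Lemma~\ref{lem: star}, applied to the preimage of $K$ in $\widetilde V$,
shows that $\Int\widetilde R$ is $(n-3)$-thin. Hence so is
$\widetilde V_i$. Since $\widetilde V_i$ is contractible, a point is a core,
and by Theorem~\ref{thm: core} it is diffeomorphic to an open $n$-simplex,
that is, to $\R^n$.
\end{proof}

\appendix

\section{Existence of cores}
\label{sec: app}

For completeness we recall Stallings's proof of Theorem~\ref{thm: embed}.
The {\it singular set\,} of a PL map $f$ is the closure of the set of
points $x$ with $f^{-1}(f(x))\neq\{x\}$. By general
position~\cite[Chapter 6]{Zee}, there is a compact polyhedron $K$ of
dimension $\le k$ and a PL homotopy equivalence $f\colon K\to M$ whose
singular set $S$ has dimension $d\le 2k-n\le k-3$. If $S$ is empty, then
$f(K)$ is a core. Otherwise we change $K$ and $f$ so as to lower $d$.

The polyhedron $L=f(K)$ is the result of gluing $K$ to $f(S)$ by $f|_S$.
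Let $K'$ be the union of $K$ and the mapping cylinder of $S\to f(S)$. It is
built from $K$ by adding cells of dimension $\le d+1$, and $f$ extends to a
homotopy equivalence $K'\to L$. As $f\colon K\to M$ is a homotopy
equivalence, the map $K'\to L\subset M$ is homotopic rel $K$ to $fr$ for
some cellular retraction $r\colon K'\to K$.

Consider the mapping cylinder of $r$ with $K\times[0,1]$ collapsed to $K$.
It deformation retracts to $K$, and is built from $K'$ by adding cells of
dimension $\le d+2$. The homotopy extends $K'\to M$ to a homotopy
equivalence from this cylinder to $M$. Attach the same cells to $L$ by way
of $K'\to L$, and make the attaching maps simplicial. This yields a compact
polyhedron $K_1\supset L$ with $\dim(K_1\setminus L)\le d+2\le k$, and a
homotopy equivalence $K_1\to M$ that is the inclusion on $L$. When this map
is put in general position rel $L$, its singular set has dimension at most
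$(d+2)+k-n\le d-1$, as required.

\end{document}
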